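\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\lal}{\underline\alpha}
\newcommand{\ual}{\overline\alpha}
\newcommand{\Ent}{\mathsf H}
\newcommand{\MI}{\mathsf I}

\title{A sharp law for the number, frequency and precision of observations in data assimilation for chaotic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a chaotic system can be tracked by $s$ generic sensors that are read at long intervals $\tau$ with small Gaussian noise $\sigma$. For an SRB measure with positive Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_k$, the smallest forecast error of any filter is, on the exponential scale,
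\[
\min\{1,\ \sigma\exp(\tau(\lambda_1+\lambda_{s+1}+\lambda_{2s+1}+\cdots))\}.
\]
The current state can be recovered at the noise level if and only if $s\ge k$, and this condition remains necessary for adaptively designed sensors. One sensor still suffices for tracking, up to the interval $\log(1/\sigma)$ divided by the entropy. For a general ergodic measure the multiplicities of the exponents are replaced by the Ledrappier--Young partial dimensions. The results concern the exact nonlinear filter. They require no hyperbolicity, no mixing and no accurate initial guess.
\end{abstract}

\section{Introduction}
Suppose that the state of a chaotic system obeys
\begin{equation}\label{ode}
\dot z=f(z),\qquad z(t)\in\R^d,\qquad f\in C^2,
\end{equation}
and is distributed according to an ergodic invariant measure $\mu$ with compact support. Every $\tau$ units of time, $s$ sensors are read. Numbering the readings backwards from time $0$, the data are
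\begin{equation}\label{obs}
Y_j=g_j(Z_j)+\sigma W_j\quad(j\ge1),\qquad Z_j=z(-j\tau),\qquad g_j:\R^d\to\R^s,
\end{equation}
where the $W_j$ are standard Gaussian vectors, independent of each other and of the state. An estimate of $Z_1$, the state at the latest reading, is an \emph{analysis}. An estimate of $Z_0$, the state when the next reading is due, is a \emph{forecast}. \textbf{We ask:} \emph{how many sensors, read how often and how precisely, are needed to track the state, and what is the smallest error that any filter can achieve?}

We study this question in the limit $\tau\to\infty$, $\sigma=e^{-\beta\tau}$, where instability and precision compete on equal terms. Let $\lambda_1\ge\dots\ge\lambda_k>0$ be the positive Lyapunov exponents (LEs), with multiplicity. Put $\lambda_i^+=\lambda_i$ for $i\le k$, $\lambda_i^+=0$ for $i>k$, and
\begin{equation}\label{Gamma}
\Gamma_s=\lambda_1^++\lambda_{s+1}^++\lambda_{2s+1}^++\cdots .
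\end{equation}
For a Sinai--Ruelle--Bowen (SRB) measure and generic sensors we prove that
\begin{align*}
\text{optimal forecast error}&=\min\{1,\sigma e^{\Gamma_s\tau}\}\,e^{o(\tau)},\\
\text{optimal analysis error}&=\sigma e^{(\Gamma_s-\lambda_1)\tau+o(\tau)}\qquad\text{if }\beta>\Gamma_s .
\end{align*}
The longest admissible interval between readings is therefore $\log(1/\sigma)/\Gamma_s$. With one sensor, $\Gamma_s$ is the Kolmogorov--Sinai entropy. With $k$ or more it is $\lambda_1$, and the interval is the classical predictability horizon. These statements (Theorem~\ref{t:srb}) follow from a result for all ergodic measures of positive entropy (Theorem~\ref{t:main}). A further bound (Theorem~\ref{t:any}) applies to all Lipschitz sensors, including those aimed with the help of earlier data.

\paragraph{Motivation and related work.}
A working principle of data assimilation is that observations must control the unstable directions \cite{TU}. Frank and Zhuk \cite{FZ}, whose paper is our starting point, constructed a filter whose gain acts on the nonstable tangent space. Their convergence criterion requires the rank of the observation operator to be at least the number of nonnegative LEs. Related numerical evidence for adaptive observations appears in \cite{LSSS}. Such a condition cannot bind all filters. The system $\dot z=\operatorname{diag}(1,\dots,d)z$ with the single output $z_1+\dots+z_d$ is observable, and one generic noise-free output determines the state of a nonlinear system \cite{Ae,Ta,SYC,BGS1}. Our results identify the sense in which a rank condition is a limit for all filters, and give the exact cost of violating it.

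Rigorous accuracy results for nonlinear filters mostly give sufficient conditions. They rest on dissipative estimates with frequent and sufficiently rich observations \cite{HOT,SS,OBK,SW}, or on uniform hyperbolicity and a good initial guess \cite{GH}. Lower bounds of the order of the noise are proved in \cite{PJCB}. For linear models, the collapse of the Kalman covariance onto the unstable--neutral subspace is proved in \cite{Bo}.

The closest earlier work is that of Casdagli, Eubank, Farmer and Gibson \cite{CEFG}. They introduced the noise amplification of a state reconstruction and studied its scaling in a low-noise approximation. They also found that determinism is effectively lost when the dimension and the LEs are large. Bara\'nski, Gutman and \'Spiewak \cite{BGS2} found the number of delayed measurements needed for prediction, with error estimates, at a fixed sampling interval. Topel \cite{To} compares observables through sums of positive exponents within a linearized error model. Entropy is also the threshold for state estimation over a communication channel \cite{Sa,KY}, but there an encoder sees the whole state and is designed for the task. We know of no earlier determination of the optimal error exponent for \eqref{obs}.

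The proofs build on the dimension theory of Ledrappier and Young \cite{LY} and on a theorem of Ben Ovadia and Rodriguez Hertz \cite{BR}. Proposition~\ref{p:info} adapts the transverse entropy decomposition of \cite{LY}; related formulas for shrinking dynamical balls and tubes are in \cite{Th,BO}. Averaging over sensors is the device of Shannon's random coding, of Kaufman's projection argument \cite{Ka} and of \cite{SYC}. Lemma~\ref{l:lin} is a finite-time form of Levinson's asymptotic integration \cite{Le}.

\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm and for the length of a subset of $\R$. The symbols $\wedge,\vee$ denote minimum and maximum, and $x^+=x\vee0$. For partitions, $P\le P'$ means that $P'$ is finer, $P\vee P'$ is the common refinement, and $P(x)$ is the atom containing $x$. Shannon entropy and mutual information are $\Ent$ and $\MI$. ``With high probability'' (w.h.p.) means with probability tending to $1$ as $\tau\to\infty$. We write $X\lesssim X'$ if $X\le X'+\varepsilon$ w.h.p.\ for every $\varepsilon>0$, and $X\approx X'$ if also $X'\lesssim X$. Constants $C$ do not depend on $\tau$.

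Section~\ref{s:review} collects the ergodic theory that we use. Section~\ref{s:detect} reduces filtering to a variational problem, and Section~\ref{s:main} states the main theorems. Section~\ref{s:ex} gives examples and Section~\ref{s:end} discusses what remains open. All proofs are in Appendix~\ref{s:proofs}.

\section{Review of Lyapunov exponents, entropy and dimension}\label{s:review}
Let $F$ be the time-one map of \eqref{ode}. After cutting off $f$ away from $\operatorname{supp}\mu$, the map $F$ is a $C^2$ diffeomorphism equal to the identity outside a cube. Theorems for closed manifolds therefore apply to it. Our arguments use nothing else about $F$ except the following.

\begin{assumption}\label{a:main}
The compactly supported measure $\mu$ is invariant and ergodic for $F$, and its entropy $h$ is positive. The interval $\tau$ is an integer.
\end{assumption}

For an ergodic flow, ergodicity of $F$ is only a choice of time unit \cite{PS}. We write $Z=Z_0$, so that $Z_j=F^{-j\tau}Z$. Zero LEs of any multiplicity are allowed.

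\subsection{Lyapunov regularity}
Let $\chi_1>\chi_2>\cdots$ be the distinct LEs, of which $\chi_1,\dots,\chi_r$ are positive. Let $\pi_i(x)$ be the projections of the Oseledets splitting $\bigoplus_iE_i(x)$. Define $K_T(x)\ge1$ as the least constant such that
\begin{equation}\label{K}
\|DF^{t-t'}(F^{t'}x)\,\pi_i(F^{t'}x)\|\le K_T(x)\,e^{\chi_i(t-t')}
\end{equation}
for all $i$ and all integers $0\le t,t'\le T$. Lyapunov regularity gives $T^{-1}\log K_T(x)\to0$ for almost every $x$; see \cite{BP}.

\subsection{Partial dimensions and entropy}
By \cite[Part II, Sections 7 and 9]{LY} there are numbers $0\le\gamma_i\le\dim E_i$ and measurable partitions $\xi^1\ge\dots\ge\xi^r=:\xi$ with the following properties.
\begin{itemize}
\item[(P1)] The partitions $F^{-n}\xi^i$ increase with $n$ to the partition into points. For almost every $x$ and every $y\in\xi^i(x)$, we have $\limsup_n\frac1n\log|F^{-n}x-F^{-n}y|\le-\chi_i$.
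\item[(P2)] $h_i:=\Ent(F^{-1}\xi^i\mid\xi^i)=\sum_{l\le i}\gamma_l\chi_l$, and $h_r=h$.
\item[(P3)] The conditional measures of $\mu$ on the atoms of $\xi$ have pointwise dimension $\delta:=\sum_{i\le r}\gamma_i$ almost everywhere.\footnote{This is stated in \cite{LY} for balls in the unstable leaves. It holds for ambient balls as well, by the Besicovitch density theorem applied to embedded discs of a leaf.}
\end{itemize}
The number $\delta\in(0,k]$ is the \emph{unstable dimension} of $\mu$. The measure is SRB exactly when $h=\sum_i\lambda_i^+$ \cite[Part I]{LY}, that is, when $\gamma_i=\dim E_i$ for all $i\le r$.

We encode these data in a nonincreasing step function on $[0,\infty)$:
\[
\Lambda(u)=\chi_i\quad\text{if }\ \sum_{l<i}\gamma_l\le u<\sum_{l\le i}\gamma_l,\qquad\qquad \Lambda(u)=0\quad\text{if }u\ge\delta .
\]
Then $\int_0^\infty\Lambda=h$, and $\Lambda(u)\le\lambda^+_{\lfloor u\rfloor+1}$ with equality for SRB measures.

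Finally, the main theorem of \cite{BR} states that for almost every $x$
\begin{equation}\label{neutral}
\lim_{c\downarrow0}\limsup_{T\to\infty}-\frac1T\log\mu\{y:|F^ty-F^tx|\le e^{-cT}\text{ for }0\le t\le T\}=h .
\end{equation}

\section{Detectability at exponentially small scales}\label{s:detect}
From now on $\sigma=e^{-\beta\tau}$ with $\beta>0$ fixed.

\subsection{Sensors and accuracy exponents}
\begin{definition}\label{d:generic}
A statement holds for \emph{generic sensors} if it holds almost surely in each of the following cases.
\begin{itemize}
\item[(G1)] \emph{A fixed observable.} All $g_j$ equal $g(z)=g^0(z)+\sum_{\nu\in\mathbb N_0^d}c_\nu z^\nu/\nu!$. Here $g^0\in C^2(\R^d,\R^s)$ is arbitrary and the $c_\nu$ are independent standard Gaussian vectors.
\item[(G2)] \emph{A time-varying linear operator.} Here $g_j(z)=H_jz$, where the $H_j$ are independent $s\times d$ matrices with independent standard Gaussian entries.
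\end{itemize}
\end{definition}
Case (G1) is genericity in the sense of prevalence \cite{HSY}. In both cases the sensors are chosen once, do not depend on $\tau$ or $\beta$, and are known to the observer. Probabilities refer to fixed sensors unless we say otherwise.

\begin{definition}
An \emph{estimator} $\widehat Z$ is a family, indexed by $\tau$, of possibly randomized functions of $(Y_i)_{i\ge1}$. For $j\ge0$ put
\begin{align*}
\lal_j&=\sup\{\alpha:\ \Pr(|\widehat Z-Z_j|\le e^{-\alpha\tau})\to1\text{ for some estimator}\},\\
\ual_j&=\inf\{\alpha:\ \Pr(|\widehat Z-Z_j|\le e^{-\alpha\tau})\to0\text{ for every estimator}\}.
\end{align*}
Then $0\le\lal_j\le\ual_j$. When they agree, their value $\alpha_j$ is the \emph{accuracy exponent}.
\end{definition}
Thus $\alpha_0$ describes the forecast and $\alpha_1$ the analysis. Let $Z'$ be a sample from the Bayesian posterior, that is, a copy of $Z$ that is conditionally independent of $Z$ given the data. If an estimator is within $\varrho$ of $Z_j$ with probability $p$, then Jensen's inequality gives
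\begin{equation}\label{replica}
\Pr(|Z_j-Z'_j|\le2\varrho)\ge p^2 .
\end{equation}
So the Bayesian filter attains $\lal_j$, and it is enough to study the pair $(Z,Z')$.

\subsection{Information in a sampled orbit}
Let $\A$ be a measurable partition with conditional measures $\mu_x^\A$. If $P$ is countable (mod $0$) on each atom of $\A$, define the normalized information
\[
I(P\mid\A)=-\tau^{-1}\log\mu^\A_Z(P(Z)).
\]
We omit $\A$ when it is trivial. For $\ell\ge0$ let $Q^\ell$ be the partition into dyadic cubes with side in $[e^{-\ell\tau},2e^{-\ell\tau})$. For real $t$ set
\[
Q^\ell_t=F^{-\lfloor t\tau\rfloor}Q^\ell,\qquad \xi^i_t=F^{-\lfloor t\tau\rfloor}\xi^i,\qquad \xi_t=\xi^r_t .
\]
A \emph{profile} is a finite family $\ell=(\ell_j)$ of nonnegative numbers indexed by consecutive integers $j\ge0$. The partition $Q(\ell)=\bigvee_jQ^{\ell_j}_{-j}$ records each $Z_j$ to accuracy $e^{-\ell_j\tau}$. Put
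\[
S_u(\ell)=\bigcup_j\,[-j\Lambda(u),\ \ell_j-j\Lambda(u)]\subset\R .
\]

\begin{proposition}\label{p:info}
For every profile $\ell$ and every integer $n\ge0$,
\begin{equation}\label{upper}
I(Q(\ell)\mid\xi_{-n})\lesssim\int_0^\delta\max_j\big(\ell_j+(n-j)\Lambda(u)\big)^+du .
\end{equation}
If all indices of $\ell$ are at most $n$, then
\begin{equation}\label{lower}
I(Q(\ell)\mid\xi_{-n})\gtrsim\int_0^\delta|S_u(\ell)|\,du\ \ge\ \sum_j\int_0^\delta\big(\ell_j\wedge\Lambda(u)\big)\,du .
\end{equation}
For a constant profile with $n$ entries,
\begin{equation}\label{uncond}
I(Q(\beta,\dots,\beta))\lesssim nh+2d\beta .
\end{equation}
\end{proposition}

\subsection{A variational principle for the posterior}
Fix $N$, and let $\G$ be the trivial partition or one of the $\xi_{-n}$. Let $Z'$ be a conditionally independent copy of $Z$ given $\G(Z)$ and $Y=(Y_1,\dots,Y_N)$. For profiles indexed by $1\le j\le N$ or by $0\le j\le N$, define the random functional
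\[
\Phi(\ell)=I(Q(\ell)\mid\G)-s\sum_{j=1}^N(\ell_j\wedge\beta).
\]
Fix a cap $L\in\{\beta,\beta+1\}$ and a mesh $\varepsilon>0$ with $L/\varepsilon$ an integer. Put $R=1+\operatorname{diam}\operatorname{supp}\mu$. We say that $(Z,Z')$ \emph{has profile $\ell$} if each $\ell_j$ is the largest multiple of $\varepsilon$ in $[0,L]$ with $|Z_j-Z_j'|\le Re^{-\ell_j\tau}$. The next result says that this profile nearly minimizes $\Phi$.

\begin{proposition}\label{p:var}
For generic sensors the following holds. For all rational $\beta$, all choices of $N,\G,L,\varepsilon$ and all profiles $\ell,\ell'$ with the same indices,
\[
\Pr\big((Z,Z')\text{ has profile }\ell\ \text{ and }\ \Phi(\ell)>\Phi(\ell')+(sN+1)\varepsilon\big)\to0 .
\]
\end{proposition}

The minimizers are described by the nondecreasing step function $a$ and the profile $\ell^*$ given by
\begin{equation}\label{a}
a(u)=\beta-\sum_{i\ge0}\Lambda(u+is),\qquad \ell^*_j=a(js).
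\end{equation}
Note that $a(u+s)-a(u)=\Lambda(u)$, and that $a(u)=\beta$ for $u\ge\delta$. We write $a(u-)$ for the left limit. Fix $0<\kappa<s\wedge\delta$ such that $\Lambda$ is constant on $[js,js+\kappa)$ for $j\ge0$ and on $[js-\kappa,js)$ for $j\ge1$.

\begin{lemma}\label{l:pack}
Let $a(0)>0$, $ns\ge\delta$, $1\le J\le n$ and $0<\eta<a(0)/J$. Let $\ell\le\ell^*$ be indexed by $1\le j\le n$, with $\ell_n=\beta$. If $\ell_j<a(js-)-j\eta$ for some $j\le J$, then
\[
\int_0^\delta\big(|S_u(\ell^*)|-|S_u(\ell)|\big)\,du\le s\sum_{j=1}^n(\ell_j^*-\ell_j)-\kappa\eta .
\]
\end{lemma}

\section{Accuracy of the optimal filter for nonlinear ODEs}\label{s:main}
Assumption~\ref{a:main} is in force throughout this section.

\begin{theorem}[SRB measures]\label{t:srb}
Let $\mu$ be an SRB measure. For generic sensors and every $\beta>0$,
\[
\alpha_0=(\beta-\Gamma_s)^+ .
\]
If $\beta>\Gamma_s$, then $\alpha_1=\beta-\Gamma_s+\lambda_1$. If $\sum_i(\lambda_i^+\wedge\beta)>s\beta$, then $\alpha_1=0$.
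\end{theorem}

For one sensor and $k\ge2$, the analysis exponent is therefore $0$ when $\beta<h$ and $\beta-h+\lambda_1$ when $\beta>h$. It jumps at the entropy.

\begin{remark}
Here is a heuristic for \eqref{Gamma}, which is not used in the proofs. Picture the forecast uncertainty as an ellipsoid with axes $\sigma e^{\varphi_i\tau}$, $\varphi_1\ge\varphi_2\ge\cdots$. A generic reading cuts the $s$ longest axes down to $\sigma$. The others move up by $s$ places, and the axis in place $i$ is then stretched at rate $\lambda_i$. In equilibrium $\varphi_i=\varphi_{i+s}+\lambda_i^+$, so $\varphi_1=\Gamma_s$. This picture presupposes that the filter has found the true orbit. It also neglects quadratic terms, which near the threshold are exponentially larger than $\sigma$.
\end{remark}

\begin{theorem}[all ergodic measures]\label{t:main}
For generic sensors and every $\beta>0$ the following hold, with $a$ as in \eqref{a}.
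\begin{itemize}
\item[(i)] If $a(0)>0$, then
\[
a(s-)\le\lal_1\le\ual_1\le a(s),\qquad a(s-)-\lambda_1\le\lal_0\le\ual_0\le a(0).
\]
If $a(0)\le0$, then $\alpha_0=0$.
\item[(ii)] If $\beta>\Gamma_s$, then $\lal_0\ge\beta-\Gamma_s$ and $\lal_1\ge\beta-\Gamma_s+\lambda_1$.
\item[(iii)] If $\int_0^\delta(\Lambda(u)\wedge\beta)\,du>s\beta$, then $\alpha_1=0$.
\end{itemize}
\end{theorem}

Suppose that $a(0)>0$ and that no sum $\gamma_1+\dots+\gamma_i$ is a positive multiple of $s$. Then (i) gives the exact value
\[
\alpha_1=\beta-\Lambda(s)-\Lambda(2s)-\cdots,
\]
and also $\alpha_0=\alpha_1-\lambda_1$ if $\gamma_1>0$. Part (ii) shows that the accuracy in Theorem~\ref{t:srb} is attainable whether or not $\mu$ is SRB.

We next drop genericity. By \emph{arbitrary sensors} we mean maps $g_j$ with Lipschitz constants at most $Cj$, which may depend measurably on $\tau$ and on the earlier data $Y_{>j}=(Y_i)_{i>j}$. If they do depend on the data, the record starts at a finite index that tends to infinity with $\tau$.

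\begin{theorem}[arbitrary sensors]\label{t:any}
Let $0\le\rho\le\beta-\Lambda(0)$. Suppose that, with arbitrary sensors, each $Z_j$, $j\ge1$, can be estimated from $Y_{\ge j}$ with error at most $\sigma e^{\rho\tau}$ w.h.p. Then
\[
\rho\ \ge\ \frac1s\int_s^\infty\Lambda(u)\,du .
\]
\end{theorem}

For an SRB measure this bound is $\frac1s\sum_{i>s}\lambda_i^+$. When $\beta>\Gamma_s$, aiming the sensors can therefore improve the generic analysis exponent by at most $\lambda_{s+1}^+$. For $s=1$ it cannot improve it at all.

Say that the analysis is \emph{at the noise level} if the hypothesis of Theorem~\ref{t:any} holds for all small $\rho>0$.

\begin{corollary}[rank condition]\label{c:rank}
Let $\beta>\lambda_1$. If $s<\delta$, no choice of sensors gives an analysis at the noise level. If $s>\delta$ or $s\ge k$, generic sensors do. For an SRB measure, an analysis at the noise level is thus possible if and only if $s$ is at least the number of positive LEs.
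\end{corollary}

\section{Examples}\label{s:ex}
\subsection{Lorenz models}
The classical Lorenz~'63 attractor carries an SRB measure with $k=1$ \cite{Tu,APPV}. One generic sensor gives $\alpha_0=(\beta-\lambda_1)^+$, and $\alpha_1=\beta$ for $\beta>\lambda_1$. There are two nonnegative LEs, but a second sensor does not change these exponents.

For Lorenz~'96 with $d=18$ and forcing $8$, the computations in \cite{FZ} show six nonnegative LEs. Suppose that five are positive and that the measure is SRB; neither fact has been proved. Theorem~\ref{t:srb} then gives
\[
\begin{array}{c|ccccc}
s&1&2&3&4&\ge5\\\hline
\Gamma_s&\lambda_1+\dots+\lambda_5&\lambda_1+\lambda_3+\lambda_5&\lambda_1+\lambda_4&\lambda_1+\lambda_5&\lambda_1
\end{array}
\]
Without the SRB property, $\beta>\Gamma_s$ is still sufficient for tracking.

\subsection{Geodesic flows}
Take the geodesic flow of a closed manifold of curvature $-1$ and dimension $k+1$, with Liouville measure. Embed the unit tangent bundle in $\R^d$ and extend the vector field so that normal directions contract strongly. The measure is SRB and $\lambda_1=\dots=\lambda_k=1$. Hence $\Gamma_s=\lceil k/s\rceil$. If $s<k$ divides $k$, the analysis exponent jumps from $0$ to $1$ at $\beta=k/s$.

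\section{Concluding remarks}\label{s:end}
For an SRB measure, the number of sensors, the interval between readings and the noise level are tied together by the inequality $\tau\Gamma_s<\log(1/\sigma)$. The rank condition marks the point from which the analysis no longer amplifies noise exponentially.

The results concern exponents and the Bayesian filter. They give neither prefactors nor an efficient algorithm, and the generic statements do not cover a single time-independent linear operator. Two sets of values are left open. One is the analysis exponent when $a(0)\le0$ and Theorem~\ref{t:main}(iii) does not apply. The other arises for non-SRB measures at which the bounds of Theorem~\ref{t:main} differ.

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Preliminaries}
We use three rules for information functions.
\begin{itemize}
\item[(R1)] $I(P\vee P'\mid\A)=I(P\mid\A)+I(P'\mid P\vee\A)$.
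\item[(R2)] Let $\A\le\A'$ and $D(P)=I(P\mid\A)-I(P\mid\A')$. Conditioning on $\A'$ gives $\mathbb E\,e^{-\tau D(P)}\le1$, so $\Pr(D(P)<-t)\le e^{-t\tau}$. Together with (R1), this yields $0\lesssim D(P)\lesssim D(P')$ whenever $P\le P'$.
\item[(R3)] Suppose that each atom of $\A$ has a list of at most $e^{b\tau}$ atoms of $P$. The probability that $P(Z)$ is listed and $I(P\mid\A)>b+t$ is at most $e^{-t\tau}$.
\end{itemize}
By (R3), $I(Q(\ell)\mid\A)$ is uniformly integrable as $\tau\to\infty$. The bounds in Proposition~\ref{p:info} will therefore also hold for expectations.

\begin{lemma}\label{l:lin}
Fix $c>0$. Let $T$ be large, $K=K_T(x)\le e^{cT/5}$, and $T'\le T$. Suppose that $\Delta_t=F^ty-F^tx$ satisfies $|\Delta_t|\le e^{-cT}$ for $0\le t<T'$. Then there is a vector $v$ such that, for $0\le t\le T'$,
\begin{itemize}
\item[(a)] $|\Delta_t|\le2dKe^{\lambda_1t}|\Delta_0|$;
\item[(b)] $|\Delta_t|\le2dK\,(|\Delta_0|\vee|\Delta_{T'}|)$;
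\item[(c)] $|\Delta_t-DF^t(x)v|\le e^{-cT/2}|\Delta_t|$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $|\Delta_{t+1}-DF(F^tx)\Delta_t|\le Ce^{-cT}|\Delta_t|$. Variation of constants, forwards or backwards from any $t_0\in[0,T']$, and \eqref{K} give
\begin{equation}\label{voc}
|\pi_i\Delta_t-DF^{t-t_0}\pi_i\Delta_{t_0}|\le CKe^{-cT}\sum_{t'\text{ between }t_0\text{ and }t}e^{\chi_i(t-t')}|\Delta_{t'}| .
\end{equation}
Fix a real $\chi$ and an interval $[t_-,t_+]\subset[0,T']$, and put $m_t=e^{-\chi t}|\Delta_t|$. Use $t_0=t_-$ when $\chi_i\le\chi$ and $t_0=t_+$ otherwise, and sum over $i$. Since $TKe^{-cT}\to0$, the error terms can be absorbed, and
\begin{equation}\label{maxpr}
\max_{t_-\le t\le t_+}m_t\le2dK\,(m_{t_-}\vee m_{t_+}).
\end{equation}
The choice $\chi=0$ gives (b). For $\chi=\lambda_1$ the term $m_{t_+}$ does not occur, which gives (a).

For (c), let $t_i$ minimize $e^{-\chi_it}|\Delta_t|$ on $[0,T']$, and set $v=\sum_iDF^{-t_i}\pi_i\Delta_{t_i}$. By \eqref{maxpr}, each summand in \eqref{voc} with $t_0=t_i$ is at most $2dK|\Delta_t|$. The total error is at most $CTK^2e^{-cT}|\Delta_t|$.
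\end{proof}

Induction on $T'$ in (a) has the following consequence.
\begin{equation}\label{grow}
\parbox{0.85\textwidth}{If $b>\lambda_1$ and $|y-Z_j|\le e^{-b\tau}$, then w.h.p.\ the two orbits stay within $e^{-(b-\lambda_1-o(1))\tau}$ of each other for the next $\tau$ steps.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:info}]
Let $\xi^0$ be the partition into points and $h_0=0$. Put
\[
D_i(P)=I(P\mid\xi_0^i)-I(P\mid\xi_0^{i-1}),\qquad\text{so that}\qquad I(P\mid\xi_0)=\sum_{i=1}^rD_i(P).
\]
Each $D_i$ is monotone in the sense of (R2).

\emph{Step 1: $D_i(\xi^i_T)\approx\gamma_i\chi_iT$ for $T\ge0$.}
By (R1) and Birkhoff's theorem, $I(\xi_T^i\mid\xi_0^i)\approx Th_i$. For $i\ge2$,
\[
I(\xi^i_T\mid\xi_0^{i-1})=I(\xi_T^{i-1}\mid\xi_0^{i-1})-I(\xi_T^{i-1}\mid\xi_T^i\vee\xi_0^{i-1}).
\]
The last information is nonnegative. By the chain rule and invariance, its mean is
\[
\tau^{-1}\sum_{m=1}^{\lfloor T\tau\rfloor}\Ent(F^{-1}\xi^{i-1}\mid\xi^{i-1}\vee F^{-m}\xi^i).
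\]
The summands are at most $h_{i-1}$, and they tend to $0$ as $m\to\infty$ by (P1). So $I(\xi^i_T\mid\xi_0^{i-1})\approx Th_{i-1}$, and (P2) gives the claim.

\emph{Step 2: the upper bound.}
Let $P=\bigvee_jQ_{t_j}^{\ell_j}$ be a finite join, and take $T>\max_j(t_j+\ell_j/\chi_i)^+$. Let $Z''$ be a conditionally independent copy of $Z$ given $\xi^i_T$. The image of $(Z,Z'')$ under $F^{\lfloor T\tau\rfloor}$ has a law that does not depend on $\tau$. By (P1), w.h.p.\ the two orbits are within $e^{-\ell_j\tau}$ at each time $\lfloor t_j\tau\rfloor$. So, given $\xi^i_T$, the atom $P(Z)$ lies w.h.p.\ in a list of bounded length, and $I(P\mid\xi^i_T)\approx0$ by (R3). Hence
\[
D_i(P)\lesssim D_i(P\vee\xi^i_T)\approx D_i(\xi^i_T)\approx\gamma_i\chi_iT .
\]
Letting $T$ decrease, we obtain
\begin{equation}\label{Di}
D_i(P)\lesssim\gamma_i\max_j(\ell_j+\chi_it_j)^+ .
\end{equation}
Summing over $i$ and shifting time proves \eqref{upper}.

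\emph{Step 3: for real $\ell,t\ge0$,}
\begin{equation}\label{key}
I(Q_0^\ell\mid\xi_t)\approx\sum_i\gamma_i(\ell-\chi_it)^+ .
\end{equation}
The upper bound is Step 2 with time shifted. By \eqref{Di}, $D_i(Q^\ell_0)\lesssim\gamma_i\ell$, while (P3) gives $\sum_iD_i(Q_0^\ell)\gtrsim\delta\ell$. Therefore $D_i(Q^\ell_0)\approx\gamma_i\ell$ for each $i$. Similarly, $D_i(\xi_t)\lesssim D_i(\xi_t^i)\approx\gamma_i\chi_it$ and $\sum_iD_i(\xi_t)\approx ht$, so $D_i(\xi_t)\approx\gamma_i\chi_it$. By monotonicity,
\[
I(Q_0^\ell\vee\xi_t\mid\xi_0)\gtrsim\sum_i\gamma_i\,(\ell\vee\chi_it).
\]
Subtracting $I(\xi_t\mid\xi_0)\approx ht$ proves \eqref{key}.

\emph{Step 4: the lower bound.}
Cut $[-n,\infty)$ at the endpoints of all the intervals $T_{ij}=[-j,-j+\ell_j/\chi_i]$, and let $[t,t']$ be a bounded piece. The sets $A_j=\{i\le r:[t,t']\subset T_{ij}\}$ are final segments of $\{1,\dots,r\}$. So one of them, say $A_j$, contains all the others. If it is nonempty, then $t\ge-j$, and (R2) and \eqref{key} give
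\[
I(Q(\ell)\mid\xi_t)-I(Q(\ell)\mid\xi_{t'})\gtrsim I(Q_{-j}^{\ell_j}\mid\xi_t)-I(Q_{-j}^{\ell_j}\mid\xi_{t'})\approx(t'-t)\sum_{i\in A_j}\gamma_i\chi_i .
\]
If it is empty, the left side is $\gtrsim0$. Summing over the pieces,
\[
I(Q(\ell)\mid\xi_{-n})\gtrsim\sum_i\gamma_i\chi_i\Big|\bigcup_jT_{ij}\Big|=\int_0^\delta|S_u(\ell)|\,du .
\]
The initial parts of length $\ell_j\wedge\Lambda(u)$ of the intervals forming $S_u(\ell)$ do not overlap. This completes the proof of \eqref{lower}.

\emph{Step 5: the unconditional bound.}
For $n=1$, count cubes. For $n\ge2$ put $T=(n-1)\tau$, and shift time so that the sampling times are $0,\tau,\dots,T$. Fix $\varepsilon>0$. By \eqref{neutral} there are $c>0$ and, for large $T$, a set $G$ with $\mu(G)>1-\varepsilon$ and the following property: at points of $G$, the dynamical ball in \eqref{neutral} has measure at least $e^{-(h+\varepsilon)T}$, and $K_T\le e^{o(T)}$ uniformly.

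A maximal disjoint family of such balls centred in $G$ has at most $e^{(h+\varepsilon)T}$ members, and the balls of twice the radius cover $G$. Subdivide these by $Q_0^\beta\vee Q^\beta_{n-1}$, which has at most $Ce^{2d\beta\tau}$ atoms of positive measure. By Lemma~\ref{l:lin}(b), two points of $G$ in the same piece stay within $e^{-\beta\tau+o(\tau)}$ on $[0,T]$. So $G$ meets at most $e^{(h+\varepsilon)T+2d\beta\tau+o(\tau)}$ atoms of $Q(\beta,\dots,\beta)$. Apply (R3) and let $\varepsilon\to0$.
\end{proof}

\subsection{Generic sensors}
For $i\ne j$ we have
\begin{equation}\label{sep}
|Z_i-Z_j|\ge1/\tau\quad\text{w.h.p.}
\end{equation}
To see this, let $Z''$ be a conditionally independent copy of $Z$ given $\xi$. By (P1), $|F^{-n}Z-F^{-n}Z''|\to0$. Hence
\[
\limsup_{n\to\infty}\Pr(|Z-F^{-n}Z|\le\varrho)\le\mathbb E\,\sup_x\mu_Z^\xi\{y:|y-x|\le2\varrho\}.
\]
The right side tends to $0$ with $\varrho$, because $\delta>0$ makes the conditional measures nonatomic.

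Call pairs $\{z_j,z'_j\}\subset\operatorname{supp}\mu$, $1\le j\le N$, \emph{separated} if points of different pairs are at least $\tau^{-4}$ apart. In case (G2) we regard all families of pairs as separated.

\begin{lemma}\label{l:cov}
Regard the sensors as random, and let the pairs be separated. For large $\tau$, the Gaussian vector $(g_j(z_j)-g_j(z_j'))_j$ has covariance at least $\tau^{-C}\operatorname{diag}(|z_j-z_j'|^2\,\mathrm{Id}_s)$. For unit vectors $e_j$, the vector $(Dg_j(z_j)e_j)_j$ has covariance at least $\tau^{-C}\mathrm{Id}$.
\end{lemma}
\begin{proof}
Case (G2) is immediate. In case (G1) the components of $g$ are independent, so take $s=1$. Let $e_j$ be a unit vector along $z_j-z_j'$, and set
\[
p_j(z)=\langle z-z_j',e_j\rangle\prod_{i\ne j}\frac{|z-z_i|^2|z-z_i'|^2}{|z_j-z_i|^2|z_j-z_i'|^2}.
\]
This polynomial has bounded degree and coefficients at most $\tau^C$. Consider the functional $\mathcal L\phi=\sum_it_i(\phi(z_i)-\phi(z'_i))$. Then $\mathcal Lp_j=t_j|z_j-z_j'|$ and $\operatorname{Var}\mathcal Lg=\sum_\nu(\mathcal L(z^\nu/\nu!))^2$. The Cauchy--Schwarz inequality gives $t_j^2|z_j-z_j'|^2\le\tau^C\operatorname{Var}\mathcal Lg$ for each $j$. For derivatives, use the same polynomials with $z_i'=z_i$ and the given $e_j$.
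\end{proof}

We pass from random to fixed sensors as follows. If the probabilities of a sequence of events, averaged over the sensors, are summable in $\tau$, then for almost all sensors these probabilities tend to $0$. We apply this to countably many sequences only.

\begin{proof}[Proof of Proposition~\ref{p:var}]
\emph{Separation.} The pairs $(Z,Y)$ and $(Z',Y)$ have the same law. Hence
\begin{equation}\label{fit}
|g_j(Z_j)-g_j(Z_j')|\le2\tau\sigma\quad\text{w.h.p.}
\end{equation}
Consider case (G1), with $|Z_i-Z_j|\ge1/\tau$. The linear terms of $g$ show that the event $|g(Z_i)-g(Z_j)|<\tau^{-3}$ has probability at most $C\tau^{-2}$ over $g$. By \eqref{sep}, for generic $g$ this event fails w.h.p. Together with \eqref{fit} and the Lipschitz bound for $g$, this shows that the pairs $\{Z_j,Z_j'\}$ are separated w.h.p.

Let $p(y\mid z)$ be the likelihood. Let $E(Z)$ be the set of $z'$ for which $(Z,z')$ has profile $\ell$ and the pairs $\{Z_j,z_j'\}$ are separated, where $z_j'=F^{-j\tau}z'$. This set does not depend on the realization of the sensors. Bayes' formula gives
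\begin{equation}\label{bayes}
\Pr(Z'\in E(Z)\mid Z,Y)=\frac{\int_{E(Z)}p(Y\mid z')\,\mu_Z^\G(dz')}{\int p(Y\mid z')\,\mu_Z^\G(dz')} .
\end{equation}

\emph{Numerator.} Fix $Z$ and $z'\in E(Z)$. The average of $p(Y\mid z')$ over sensors and noise is the density at $0$ of $(g_j(Z_j)-g_j(z_j')+\sqrt2\,\sigma W_j)_j$. By Lemma~\ref{l:cov}, it is at most
\[
\tau^C\prod_{j=1}^N(|Z_j-z_j'|\vee\sigma)^{-s}\le\tau^C\exp\Big(s\tau\sum_{j=1}^N(\ell_j\wedge\beta)+sN\varepsilon\tau\Big).
\]
The set $E(Z)$ lies in atoms of $Q(\ell)$ whose cubes are a bounded number of steps from those of $Q(\ell)(Z)$. This neighbour relation is symmetric and has bounded degree. Therefore the ratio $\mu_Z^\G(E(Z))/\mu_Z^\G(Q(\ell)(Z))$ has bounded mean. Apply Markov's inequality with a factor $\tau^2$. For generic sensors, the numerator is then w.h.p.\ at most
\[
\tau^Ce^{-\tau\Phi(\ell)+sN\varepsilon\tau}.
\]
Only countably many choices of the parameters enter this estimate.

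\emph{Denominator.} The denominator is at least $e^{-\tau I(Q(\ell')\mid\G)}p'(Y)$, where $p'$ is the conditional density of $Y$ given $\G\vee Q(\ell')$. Under this conditioning, $Y$ lies w.h.p.\ in a fixed box of volume
\[
V\le\tau^C\exp\Big(-s\tau\sum_{j=1}^N(\ell_j'\wedge\beta)\Big).
\]
The part of the box where $p'<1/(\tau V)$ has probability at most $1/\tau$. So w.h.p.\ the denominator is at least $\tau^{-C}e^{-\tau\Phi(\ell')}$.

When both bounds hold and $\Phi(\ell)>\Phi(\ell')+(sN+1)\varepsilon$, the ratio \eqref{bayes} is at most $\tau^Ce^{-\varepsilon\tau}$.
\end{proof}

For $j\ge1$, let $V_j$ be the sum of the Oseledets spaces at $Z_j$ with exponents greater than $\lambda^+_{js+1}$. Then $\dim V_j\le js$. For a tangent vector $v$ at $Z_j$, write $v_i=DF^{(j-i)\tau}(Z_j)v$ for its image at $Z_i$.

\begin{lemma}\label{l:obs}
For generic sensors, every $j\ge1$ and every $\varepsilon>0$, the following holds w.h.p. No nonzero $v\in V_j$ satisfies $|Dg_i(Z_i)v_i|\le e^{-\varepsilon\tau}|v_i|$ for all $1\le i\le j$.
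\end{lemma}
\begin{proof}
It suffices to treat rational $\varepsilon$. Put $\theta=e^{-\varepsilon\tau}$. Condition on an orbit that satisfies \eqref{sep} and $K=K_{j\tau}(Z_j)\le\theta^{-1/(10js)}$; this holds w.h.p.

Split $v$ into its Oseledets components $v^l$, and normalize the largest to have length $1$. Replace the components shorter than $\theta e^{-\lambda_1j\tau}$ by $0$, and approximate the others with relative error $\theta$. The largest component lies on a sphere, and each of the others lies in one of $O(\tau)$ dyadic shells. So the approximation $w$ can be taken from a set of at most $C\tau^d\theta^{-(js-1)}$ vectors, chosen independently of the sensors. By \eqref{K},
\[
|w_i-v_i|\le dK^3\theta|v_i|\qquad(1\le i\le j).
\]
For the discarded components we have used $|v_i|\ge1/K$, which holds because all exponents in $V_j$ are positive.

For fixed sensors, $\|Dg_i(Z_i)\|\le\tau$ when $\tau$ is large. A vector $v$ as in the statement thus yields a $w$ with $|Dg_i(Z_i)w_i|\le C\tau K^3\theta|w_i|$ for all $i\le j$. By Lemma~\ref{l:cov}, the probability over the sensors that such a $w$ exists is at most
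\[
\tau^C\theta^{-(js-1)}(K^3\theta)^{js}\le\tau^C\theta^{1/2}.
\]
This is summable in $\tau$.
\end{proof}

\subsection{The variational inequality}
\begin{proof}[Proof of Lemma~\ref{l:pack}]
Fix $u<\delta$, and let $i$ satisfy $(i-1)s\le u<is$. The sequence $\ell_j^*-j\Lambda(u)$ has increments $\Lambda(js)-\Lambda(u)$, so it is largest at $j=i$.

Take $x\in S_u(\ell^*)\setminus S_u(\ell)$ other than $\max S_u(\ell^*)$. Since $a(u+s)-a(u)=\Lambda(u)$, there is a unique integer $j$ with
\[
y:=x+j\Lambda(u)\in[a(u),a(u+s)).
\]
We have $x+i\Lambda(u)<a(is)\le a(u+s)$, so $j\ge i$. Since $\ell_n=\beta$ and $x\notin S_u(\ell)$, we have $x+n\Lambda(u)>\beta$, so $j<n$. If $j=i$, then $y<\ell_j^*$ directly. If $j>i$, then $y<a(u+s)\le a(js)=\ell_j^*$. Finally, $y>0$ and $x\notin S_u(\ell)$ force $y>\ell_j$. By Fubini's theorem,
\[
\int_0^\delta\big(|S_u(\ell^*)|-|S_u(\ell)|\big)\,du\le\sum_{j=1}^n\int_{\ell_j}^{\ell_j^*}|U_j(y)|\,dy,
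\]
where
\[
U_j(y)=\{u\in[0,\delta):\ a(u)\le y<a(u+s),\ \ y-j\Lambda(u)\notin S_u(\ell)\}.
\]
As $a$ is nondecreasing, two points of $U_j(y)$ differ by less than $s$. Hence $|U_j(y)|\le s$.

Now let $j$ be the first index with $\ell_j<a(js-)-j\eta$, and let
\[
a(js-)-j\eta<y<a(js-)-(j-1)\eta .
\]
It remains to show that $|U_j(y)|\le s-\kappa$ for these $y$. Every $u\in U_j(y)$ has $a(u)<a(js-)$, so $u<js-\kappa$. This settles the case $j=1$. If $j\ge2$, then $y>a(s)-J\eta>\Lambda(0)$. For $u<(j-1)s$ we therefore have
\[
0<y-\Lambda(u)\le a((j-1)s-)-(j-1)\eta\le\ell_{j-1}.
\]
So $y-j\Lambda(u)$ lies in the interval of $S_u(\ell)$ with index $j-1$, and $u\notin U_j(y)$. Thus $U_j(y)\subset[(j-1)s,js-\kappa)$.
\end{proof}

\subsection{The main theorems}
The impossibility statements must account for the whole infinite record. Fix an integer $q$ with $q\chi_r>\beta$.

\begin{lemma}\label{l:tail}
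Consider arbitrary sensors, and let $N=n+q$. Let $Z''$ be a conditionally independent copy of $Z$ given $\xi_{-n}$. Generating the readings $Y_{>N}$ from $Z''$ instead of $Z$ changes the joint law of $Z$ and the data by $o(1)$ in total variation.
\end{lemma}
\begin{proof}
Given $(Z,Z'')$, the chain rule bounds the relative entropy of the two laws of the data by
\[
C\sigma^{-2}\sum_{j>N}j^2|Z_j-Z_j''|^2 .
\]
Take $\chi\in(\beta/q,\chi_r)$. By (P1), $|Z_j-Z''_j|\le Me^{-\chi(j-n)\tau}$ for $j\ge n$, where $M$ is finite and its law does not depend on $\tau$. So the bound tends to $0$ in probability. Apply Pinsker's inequality.
\end{proof}

In the modified model, $Y_{>N}$ is conditionally independent of $Z$ given $\xi_{-n}$. For generic sensors, every estimator can therefore be simulated from $\xi_{-n}(Z)$ and $Y_1,\dots,Y_N$, up to $o(1)$ in probability.

\begin{proof}[Proof of Theorem~\ref{t:main}]
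The exponents $\lal_j,\ual_j$ are nondecreasing in $\beta$, since the observer can add noise to the data. So it suffices to treat rational $\beta$. The same monotonicity deduces the case $a(0)\le0$ of (i) from the bound $\ual_0\le a(0)$ for $a(0)>0$. By \eqref{grow} we always have $\lal_0\ge\lal_1-\lambda_1$.

\medskip\emph{Step 1: if $a(0)>0$, then $\lal_j\ge a(js-)$ for every $j\ge1$.}
Here $\Lambda(0)<\beta$ and $h\le s\sum_{i\ge0}\Lambda(is)<s\beta$. Fix $J\ge1$ and $0<\eta<a(0)/J$.

The observer does not know the atom of $\xi_{-n}$. We first show that a long block of accurately known states can take its place. For $0\le m<n$ put
\[
B_{m,n}=\bigvee_{m<j\le n}Q_{-j}^\beta,\qquad X_{m,n}=I(B_{m,n})-I(B_{m,n}\mid\xi_{-n}).
\]
By invariance, the mean of $X_{m,n}$ is a function $x_\tau(n-m)\ge0$. By (R1),
\begin{equation}\label{excess}
X_{0,n}-X_{m,n}=I(B_{0,m}\mid B_{m,n})-I(B_{0,m}\mid B_{m,n}\vee\xi_{-n}).
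\end{equation}
This has nonnegative mean, so $x_\tau$ is nondecreasing. By \eqref{lower} and \eqref{uncond}, $\limsup_\tau x_\tau(n)\le2d\beta$. Every sequence of values of $\tau$ thus has a subsequence along which $x_\tau$ converges pointwise to a bounded nondecreasing function $x$. We work along such a subsequence.

Take $0<\zeta<1\wedge\frac{\kappa\eta}{d+2}$, and choose $b$ with $\sup x-x(b)<\zeta^3$. Put
\[
C_1=\frac{2d\beta+1}{s-h/\beta},\qquad n_1=\lceil C_1/\zeta\rceil,\qquad m_0=J\vee\lceil\delta/s\rceil,\qquad N=m_0+n_1b .
\]
Call the numbers $m_0+ib$, $0\le i<n_1$, \emph{cuts}. Let $\Omega$ be the event that \eqref{excess}, with $n=m+b$, exceeds $\zeta$ for some cut $m$. For large $\tau$ each of these quantities has mean less than $\zeta^3$, and by (R2) its negative part has mean at most $1/\tau$. Markov's inequality gives
\[
\limsup\Pr(\Omega)\le n_1\zeta^2\le(C_1+1)\zeta .
\]

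We apply Proposition~\ref{p:var} with $\G$ trivial, $L=\beta$, indices $1\le j\le N$, and $(sN+1)\varepsilon<\zeta$. There are finitely many possible profiles of $(Z,Z')$. Fix one, $\ell$, with $\ell_j<a(js-)-j\eta$ for some $j\le J$. We show that the probability that it occurs outside $\Omega$ tends to $0$.

\emph{Case A: $\sum_j(\beta-\ell_j)>C_1$.} We have $\ell_j\wedge\Lambda(u)\ge\ell_j\Lambda(u)/\beta$. So (R2), \eqref{lower} and \eqref{uncond} give
\[
\Phi(\ell)-\Phi(\beta,\dots,\beta)\gtrsim(s-h/\beta)\sum_j(\beta-\ell_j)-2d\beta>1,
\]
and Proposition~\ref{p:var} excludes $\ell$.

\emph{Case B: $\sum_j(\beta-\ell_j)\le C_1$.} Some cut $m$ satisfies $\sum_{m<j\le n}(\beta-\ell_j)\le\zeta$, where $n=m+b$. Set
\[
B=B_{m,n},\qquad P^*=\bigvee_{j=1}^mQ_{-j}^{\ell_j^*},\qquad P^-=\bigvee_{j=1}^mQ_{-j}^{\ell_j\wedge\ell_j^*}.
\]
Let $\ell'_j=\ell_j\vee\ell_j^*$ for $j\le m$ and $\ell_j'=\ell_j$ otherwise, so that $Q(\ell')=Q(\ell)\vee P^*$. Counting cubes gives $I(B\mid Q(\ell))\lesssim d\zeta$. Hence
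\[
I(Q(\ell'))-I(Q(\ell))\le I(B\mid Q(\ell))+I(P^*\mid Q(\ell)\vee B)\lesssim d\zeta+I(P^*\mid P^-\vee B).
\]
Put $D(P)=I(P\mid B)-I(P\mid B\vee\xi_{-n})$. By (R2), outside $\Omega$ we have $D(P^*)-D(P^-)\lesssim D(B_{0,m})\le\zeta$. By (R1) this reads
\[
I(P^*\mid P^-\vee B)\lesssim\zeta+I(P^*\vee B\mid\xi_{-n})-I(P^-\vee B\mid\xi_{-n}).
\]
Since $\ell_j^*=\beta$ for $j\ge m_0$, we have $P^*\vee B=Q(\ell_1^*,\dots,\ell_n^*)$. The corresponding set $S_u(\ell^*)$ is an interval, because $\ell_j^*\ge a(s)>\Lambda(0)$. So \eqref{upper} bounds the first information by $\int_0^\delta|S_u(\ell^*)|\,du$. Apply \eqref{lower} to the second, and then Lemma~\ref{l:pack} to the profile of $P^-\vee B$. Outside $\Omega$ we obtain
\[
I(Q(\ell'))-I(Q(\ell))\lesssim(d+1)\zeta+s\sum_j(\ell_j'-\ell_j)-\kappa\eta .
\]
Thus $\Phi(\ell)-\Phi(\ell')\gtrsim\kappa\eta-(d+1)\zeta>\zeta$, and Proposition~\ref{p:var} again excludes $\ell$.

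It follows that the estimator $Z'_J$ is within $Re^{-(a(Js-)-J\eta)\tau}$ of $Z_J$ with probability at least $1-(C_1+1)\zeta-o(1)$. Use \eqref{replica} to transfer this to a sample from the posterior given all the data. That sample depends neither on $\zeta$ nor on the subsequence. Since both were arbitrary, it is within twice the above distance w.h.p. Finally let $\eta\to0$.

\medskip\emph{Step 2: proof of (ii).}
Put $\beta_j=\beta-\sum_{i\ge j}\lambda^+_{is+1}$. Then $a(0)\ge\beta_0>0$ and $\beta_1=\beta_0+\lambda_1$. Let $Z'$ be a sample from the posterior given all the data, and let $\Delta_j=Z_j'-Z_j$. Step 1 gives
\[
\lal_j\ge a(js-)\ge a((j-1)s)\ge\beta_{j-1}\qquad(j\ge1).
\]
We prove $\lal_j\ge\beta_j$ by downward induction on $j$. For large $j$ this holds because $\beta_{j-1}=\beta_j$. Assume it for $j+1$, where $j\ge1$.

For $2\le i\le j+1$ we have $\lal_i\ge\beta_1>\lambda_1$. By \eqref{replica} and \eqref{grow}, w.h.p.\ the orbits of $Z$ and $Z'$ stay within $e^{-\beta_0\tau/2}$ on the whole time interval $[-(j+1)\tau,-\tau]$. Lemma~\ref{l:lin}(c) then gives a solution $(v_i)$ of the linearized dynamics with
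\[
|\Delta_i-v_i|\le e^{-\beta_0\tau/4}|\Delta_i|\qquad(1\le i\le j+1).
\]
Write $v=v^f+v^w$, where $v_j^f\in V_j$ and $v^w$ involves only exponents at most $\lambda^+_{js+1}$. By \eqref{K} and the induction hypothesis, w.h.p.
\[
|v_j^w|\le e^{(\lambda^+_{js+1}+o(1))\tau}|v_{j+1}|\le e^{-(\beta_j-o(1))\tau}.
\]

Suppose now that $|\Delta_j|\ge e^{-(\beta_j-\varepsilon)\tau}$ for a fixed $\varepsilon>0$. Then $|v_j^w|\le e^{-\varepsilon\tau/2}|v_j^f|$. From this time on, $v^f$ does not shrink and grows at least as fast as $v^w$, up to factors $e^{o(\tau)}$. Since $\beta_j\le\beta$, it follows that
\[
|v_i^w|\le e^{-\varepsilon\tau/3}|v_i^f|\quad\text{and}\quad|v_i^f|\ge\sigma e^{\varepsilon\tau/2}\qquad(1\le i\le j).
\]
On the other hand, \eqref{fit} also holds for this sample, and Taylor's formula gives $|Dg_i(Z_i)\Delta_i|\le2\tau\sigma+C|\Delta_i|^2$. Together these estimates yield
\[
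|Dg_i(Z_i)v_i^f|\le e^{-(\varepsilon\wedge\beta_0)\tau/5}|v_i^f|\qquad(1\le i\le j).
\]
By Lemma~\ref{l:obs}, this has probability tending to $0$. Hence $\lal_j\ge\beta_j$. In particular $\lal_1\ge\beta_1$, and so $\lal_0\ge\beta_0$.

\medskip\emph{Step 3: if $a(0)>0$, then $\ual_J\le a(Js)$ for $J=0,1$.}
Take $n$ with $ns\ge\delta$, and let $N=n+q$. We use Proposition~\ref{p:var} with $\G=\xi_{-n}$, $L=\beta+1$ and indices $0\le j\le N$. Fix $0<\eta<1/2$. By Lemma~\ref{l:tail} and \eqref{replica}, it suffices to exclude every profile with $\ell_J\ge\ell_J^*+\eta$, for a sufficiently small mesh.

Let $\ell$ be such a profile and $\bar\ell=\ell\vee\ell^*$. By (R2), $I(Q(\ell)\mid Q(\ell\wedge\ell^*)\vee\G)\gtrsim I(Q(\ell)\mid Q(\ell^*)\vee\G)$. Hence
\begin{equation}\label{submod}
\Phi(\ell)-\Phi(\ell\wedge\ell^*)\gtrsim\Phi(\bar\ell)-\Phi(\ell^*).
\end{equation}
Put $u_{-1}=0$, $u_j=js$ for $0\le j<J$, and $u_j=js+\kappa$ for $j\ge J$. Recall that the increments of $\ell^*_j-j\Lambda(u)$ are $\Lambda(js)-\Lambda(u)$. By the choice of $\kappa$, this sequence is largest at the index $j$ whenever $u\in[u_{j-1},u_j)$. If $u<\delta$, that index is at most $n$.

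Apply \eqref{upper} to $\ell^*$. Apply \eqref{lower} to $(\bar\ell_0,\dots,\bar\ell_n)$, for which $S_u$ is an interval. This gives
\[
\Phi(\bar\ell)-\Phi(\ell^*)\gtrsim\sum_{j=0}^Nw_j(\bar\ell_j-\ell_j^*)-s\sum_{j=1}^N\big((\bar\ell_j\wedge\beta)-\ell_j^*\big),\qquad w_j=\big|[u_{j-1},u_j)\cap[0,\delta)\big| .
\]
If $js\ge\delta$, then $\ell_j^*=\beta$ and the $j$th term of the second sum vanishes. If $j\ge1$ and $js<\delta$, then $js+\kappa\le\delta$, so $w_j\ge s$. Every index therefore contributes a nonnegative amount.

The index $J$ contributes at least $\kappa\eta$. For $J=0$ this holds because $w_0=\kappa$. For $J=1$ we have $w_1=s+\kappa$ if $s<\delta$, and $w_1=\delta>\kappa$ otherwise. So \eqref{submod} is $\gtrsim\kappa\eta$, and Proposition~\ref{p:var} excludes $\ell$. Together with Step 1, this proves (i).

\medskip\emph{Step 4: proof of (iii).}
Let $c=\beta^{-1}\int_0^\delta(\Lambda\wedge\beta)-s>0$. By concavity,
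\begin{equation}\label{conc}
\int_0^\delta(\Lambda(u)\wedge y)\,du\ge(s+c)y\qquad(0\le y\le\beta).
\end{equation}
Put $C_2=(sq\beta+1)/c$, $n=q(\lfloor C_2/\chi_r\rfloor+2)$ and $N=n+q$. We use Proposition~\ref{p:var} with $\G=\xi_{-n}$, $L=\beta$ and indices $1\le j\le N$. As in Step 3, it suffices to exclude every profile with $\ell_1\ge\eta$, for a fixed $\eta>0$.

By \eqref{lower} and \eqref{conc}, $\Phi(\ell)\gtrsim c\sum_{j\le n}\ell_j-sq\beta$. Also $\Phi(0)\approx0$, since $Q(0)$ has boundedly many atoms of positive measure. This excludes $\ell$ if $\sum_{j\le n}\ell_j>C_2$.

Otherwise, by the choice of $n$, there is $m$ with $1\le m\le n-q$ such that $\ell_j\le\chi_r$ for $m<j\le m+q$. Since $q\chi_r>\beta$, we then have $\ell_j\le(j-m)\chi_r$ for all $j>m$. Let $\ell'$ vanish for $j\le m$ and agree with $\ell$ for $j>m$. Applying \eqref{upper} to the indices $j>m$ gives $I(Q(\ell')\mid\xi_{-m})\approx0$. By (R2), \eqref{lower} and \eqref{conc},
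\[
I(Q(\ell)\mid Q(\ell')\vee\xi_{-n})\gtrsim I(Q(\ell)\mid\xi_{-m})-I(Q(\ell')\mid\xi_{-m})\gtrsim(s+c)\sum_{j\le m}\ell_j .
\]
Hence $\Phi(\ell)-\Phi(\ell')\gtrsim c\eta$, which excludes $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:srb}]
For an SRB measure, $\Lambda(u)=\lambda^+_{\lfloor u\rfloor+1}$. So $a(0)=\beta-\Gamma_s$ and $a(s)=\beta-\Gamma_s+\lambda_1$. The upper bounds in Theorem~\ref{t:main}(i) then equal the lower bounds in (ii). The remaining statements are the case $a(0)\le0$ of (i), and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:any}]
Fix $n$, let $N=n+q$, and pass to the modified model of Lemma~\ref{l:tail}. The hypothesis still holds in that model. Put
\[
y=\beta-\rho\ge\Lambda(0),\qquad y'=y-\Lambda(s),\qquad P_j=\bigvee_{i=j}^nQ_{-i}^y .
\]
Fano's inequality gives $\Ent(P_j\mid Y_{\ge j})=o(\tau)$ for $1\le j\le n$. By \eqref{lower},
\[
(nh-o(1))\tau\le\MI(Z;Y_{\ge1}\mid\xi_{-n})=\sum_{j=1}^N\MI(Z;Y_j\mid Y_{>j},\xi_{-n}).
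\]

We use the standard capacity bound: a signal confined to a ball of radius $Ce^{-b\tau}$ in $\R^s$, with $b\le\beta$, conveys at most $s(\beta-b)\tau+O(1)$ through Gaussian noise of size $\sigma$. Taking $b=0$, each of the $q+1$ terms with $j\ge n$ is at most $s\beta\tau+O(1)$.

For $j<n$, first reveal $Q_{-j}^{y'}$. The $j$th term is then at most
\[
\Ent(P_{j+1}\mid Y_{>j})+\Ent(Q_{-j}^{y'}\mid P_{j+1}\vee\xi_{-n})+s(\rho+\Lambda(s))\tau+O(1).
\]
The first entropy is $o(\tau)$. For the second, apply \eqref{upper} to $Q_{-j}^{y'}\vee P_{j+1}$ and \eqref{lower} to $P_{j+1}$, for which $S_u$ is an interval. This bounds it by $\tau\int_0^s(\Lambda(u)-\Lambda(s))\,du+o(\tau)$. Letting $\tau\to\infty$, we find
\[
nh\le(q+1)s\beta+(n-1)\Big(\int_0^s\Lambda(u)\,du+s\rho\Big).
\]
Divide by $n$, let $n\to\infty$, and use $h=\int_0^\infty\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rank}]
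If $s<\delta$, then $\int_s^\infty\Lambda>0$, and Theorem~\ref{t:any} applies. If $s>\delta$, then $a(0)>0$ and $a(s-)=\beta$. If $s\ge k$, then $\Gamma_s=\lambda_1$. In these two cases Theorem~\ref{t:main} gives $\lal_1\ge\beta$. By invariance of $\mu$, and of the law of the sensors under shifts of the index, the same accuracy holds for each $Z_j$ given $Y_{\ge j}$.
\end{proof}

\end{document}
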